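\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof of the formula for the constant coefficient\\ in Laplace asymptotics for gPAM}
\author{Claude}
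\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klose expressed the leading coefficient in the Laplace asymptotics for the two-dimensional generalised Parabolic Anderson Model (gPAM) through a trace and a Carleman--Fredholm determinant. We give a short proof of his formula. It rests on one Gaussian moment bound for the linearised equation, and it needs neither improved regularity of the minimiser nor Malliavin derivatives of modelled distributions. As a result, the formula holds under the assumptions of the asymptotic expansion itself.
\end{abstract}

\tableofcontents

\section{Introduction}

Friz and Klose~\cite{FK} carried out Laplace's method for gPAM on the torus $\T^2$. We begin by stating their result to leading order.

Fix $T>0$, $\eta\in(1/2,1)$, $u_0\in\CC^\eta(\T^2)$ and $g\in C_b^7(\R)$, and put
\[
\CH:=L^2(\T^2),\qquad \CX:=C([0,T];\CC^\eta(\T^2)).
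\]
Let $\xi$ be spatial white noise, $\xi_\delta=\rho_\delta*\xi$ its mollification, and $c_\delta$ the deterministic renormalisation constants of~\cite{Hai}. For $h\in\CH$, let $\hat u^\eps_{h;\delta}$ be the mild solution of
\begin{equation}\label{eq:gpam}
(\partial_t-\Delta)u=g(u)\big[h+\eps\xi_\delta-\eps^2c_\delta\,g'(u)\big],\qquad u(0)=u_0 .
\end{equation}
Its limit as $\delta\to0$ is the renormalised solution $\hat u^\eps_h$, defined up to an explosion time $T_h^\eps$; see~\cite{Hai,CFG}. For $\eps=0$ the solution is deterministic, and we call it $w_h$.

\begin{theorem}[Friz--Klose]\label{thm:FK}
Suppose that $F:\CX\to\R$ has the following properties.
\begin{itemize}
\item[\textup{(H1)}] $F$ is bounded and continuous.
\item[\textup{(H2)}] $\FF(h):=F(w_h)+\frac12\|h\|_\CH^2$ has a unique minimiser $\sh\in\CH$.
\item[\textup{(H3)}] Near $w:=w_\sh$, $F$ has three bounded Fr\'echet derivatives.
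\item[\textup{(H4)}] $D^2\FF|_\sh[k,k]>0$ for every $k\in\CH\setminus\{0\}$.
\end{itemize}
Then $\E\big[e^{-F(\hat u_0^\eps)/\eps^2}\mathbf 1_{T_0^\eps>T}\big]=e^{-\FF(\sh)/\eps^2}(a_0+o(1))$ as $\eps\to0$, where
\[
a_0=\E\big[e^{-\hat Q/2}\big],\qquad \hat Q:=\partial_\eps^2\big|_{\eps=0}F(\hat u^\eps_\sh).
\]
\end{theorem}

From now on, $DF$ and $D^2F$ are evaluated at $w$. Let $\hat u^{(i)}$ and $\hat u^{(i)}_\delta$ be the $i$-th derivatives of $\hat u^\eps_\sh$ and $\hat u^\eps_{\sh;\delta}$ at $\eps=0$, so that
\begin{equation}\label{eq:Q}
\hat Q=D^2F[\hat u^{(1)},\hat u^{(1)}]+DF[\hat u^{(2)}].
\end{equation}
These derivatives are constructed in~\cite[Thm.~2 and Sec.~2]{FK} as continuous functions of the model, and the renormalised models converge in probability~\cite[Thm.~10.19]{Hai}. Thus
\begin{equation}\label{eq:input}
\hat u^{(i)}_\delta\to\hat u^{(i)}\quad\text{in probability in $\CX$ as }\delta\to0,\qquad i=1,2.
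\end{equation}
This description of the terms in~\eqref{eq:Q}, on which~\cite{Klo} also relies, is the only fact about singular equations that we use to compute $a_0$.

\paragraph*{Main result.}
Write $\CG f$ for the mild solution $y$ of the linearised equation
\begin{equation}\label{eq:lin}
(\partial_t-\Delta)y=g'(w)\,\sh\,y+f,\qquad y(0)=0 .
\end{equation}
The first two derivatives of $h\mapsto w_h$ at $\sh$, in directions $k,\ell\in\CH$, are
\begin{equation}\label{eq:v}
v_k:=\CG\big(g(w)k\big),\qquad
v_{k,\ell}:=\CG\big(g''(w)\,\sh\,v_kv_\ell\big)+\CG\big(g'(w)(v_k\ell+v_\ell k)\big);
\end{equation}
see Subsection~\ref{sec:der}. As in~\cite{Klo}, the second variation and its singular part are
\[
A[k,\ell]:=D^2F[v_k,v_\ell]+DF[v_{k,\ell}],\qquad
\tilde A[k,\ell]:=DF\big[\CG\big(g'(w)(v_k\ell+v_\ell k)\big)\big].
\]
The renormalised mean of the singular part is
\begin{equation}\label{eq:lambda}
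\lambda:=\E\big[DF[\tilde u]\big],\qquad
\tilde u:=\lim_{\delta\to0}\tilde u_\delta,\qquad
\tilde u_\delta:=2\,\CG\big(g'(w)[v_{\xi_\delta}\xi_\delta-c_\delta g(w)]\big).
\end{equation}
We will see that the limit exists in probability in $\CX$ and that the expectation is finite. In~\cite{Klo}, $\tilde u$ is written as the reconstruction of a modelled distribution. Appendix~\ref{app:rs} checks that this is the same object.

\begin{theorem}\label{thm:main}
Under the assumptions of Theorem~\ref{thm:FK}, the operators $A$ and $\tilde A$ are Hilbert--Schmidt, $A-\tilde A$ is trace class, and $\lambda\in\R$ is well defined. With $I_2$ the double Wiener--It\^o integral,
\begin{equation}\label{eq:chaos}
\hat Q=I_2(A)+\Tr(A-\tilde A)+\lambda\qquad\text{almost surely},
\end{equation}
and
\begin{equation}\label{eq:a0}
a_0=e^{-\frac12[\Tr(A-\tilde A)+\lambda]}\;{\det}_2(\Id+A)^{-1/2}.
\end{equation}
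\end{theorem}

\begin{remark}
This is the main theorem of Klose~\cite{Klo}, who assumes in addition that $\eta=1-5\kappa$ for a small $\kappa>0$, that $u_0\in\CC^{1+2\kappa}$, and that $T$ is small. These three restrictions are not needed here.
\end{remark}

\paragraph*{Previous work.}
Formulas of the type~\eqref{eq:a0} go back to Ben Arous~\cite{BA} for diffusions. Inahama and Kawabi~\cite{IK} and Inahama~\cite{Ina} treated rough differential equations; like them, we prove the Hilbert--Schmidt property directly. Schorlepp and Grafke~\cite{SG} use such a formula numerically for SDEs with multiplicative noise. For gPAM, the formula and the choice of $\tilde A$ and $\lambda$ are due to Klose, and his is the only earlier proof that we know.

Our tools are classical. Proposition~\ref{prop:gauss} is the usual moment computation for the Besov regularity of white noise (see Veraar~\cite{Ver}), with a bounded factor inserted. Bounding a trace by writing it as a Gaussian expectation is the idea behind Goodman's theorem~\cite[Thm.~4.6]{Kuo}. We use it in the form familiar from $\gamma$-radonifying operators, as in Brze\'zniak, van Neerven, Veraar and Weis~\cite[Lem.~2.3]{BNVW}.

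\paragraph*{Our contribution.}
The proof in~\cite{Klo} has two long parts, and we remove both.
\begin{itemize}
\item To show that $A-\tilde A$ is trace class, Klose extends it continuously to $\CC^{-1-\kappa}$. This requires the product $g(w)k$ for \emph{every} $k\in\CC^{-1-\kappa}$, hence more than one derivative of $w$, which he obtains from a Sobolev regularity theorem for $\sh$. But a trace only calls for a bound \emph{on average} over Gaussian $k$. Since $g(w)$ is deterministic and bounded, Bessel's inequality gives such a bound, and $\sh\in L^2$ is enough. We neither use nor reprove the regularity theorem.
\item To identify the second chaos of $\hat Q$, Klose extends the regularity structure by a second Cameron--Martin symbol, computes a second Malliavin derivative there, and compares it with a Cameron--Martin shift. For us, the same averaged bound shows beforehand that $A$ is Hilbert--Schmidt. The mollified Hessian is $A[\xi_\delta,\xi_\delta]$ plus a constant, so both chaos components follow on letting $\delta\to0$.
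\end{itemize}
No result of~\cite{Klo} is used below.

\paragraph*{Structure of the article.}
Section~\ref{sec:op} proves the Gaussian bound and the claims about $A$ and $\tilde A$. It does not use~\eqref{eq:input}. Section~\ref{sec:chaos} passes to the limit and proves Theorem~\ref{thm:main}. Appendix~\ref{app:rs} compares the two ways of writing $\lambda$, and Appendix~\ref{app:besov} states the facts on Besov spaces that we need.

\paragraph*{Notational conventions.}
\begin{itemize}
\item Constants hidden in $\lesssim$ may depend on $T,\eta,g,F,u_0$ and $\sh$. The supremum norm is $\|\cdot\|_\infty$.
\item A bounded bilinear form $L$ on $\CH$ is identified with the operator given by $\langle Lk,\ell\rangle=L[k,\ell]$. Hilbert--Schmidt operators are identified with elements of $\CH\otimes\CH$.
\item If $L$ is symmetric and Hilbert--Schmidt with eigenvalues $\beta_i$, its Carleman--Fredholm determinant is ${\det}_2(\Id+L):=\prod_i(1+\beta_i)e^{-\beta_i}$. Since $\sum_i\beta_i^2<\infty$, the product converges, and it is positive if all $\beta_i>-1$.
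\end{itemize}

\section{Trace and Hilbert--Schmidt bounds}\label{sec:op}

Fix $p>5/(1-\eta)$ and let $\CB:=B^{-1-1/p}_{p,p}(\T^2)$. By Appendix~\ref{app:besov}, $\CH\hookrightarrow\CB\hookrightarrow\CC^{-1-3/p}$, and the heat semigroup $P_t$ satisfies, for $0<t\le T$,
\begin{equation}\label{eq:heat}
\|P_tf\|_{\CC^\eta}\lesssim t^{-\theta}\|f\|_\CB,\qquad
\theta:=\tfrac12\big(1+\eta+\tfrac3p\big)<1-\tfrac1p .
\end{equation}

\subsection{The linearised equation}\label{sec:der}

\begin{lemma}\label{lem:G}
For $f\in L^p([0,T];\CB)$, equation~\eqref{eq:lin} has a unique mild solution $\CG f\in\CX$, and
\begin{equation}\label{eq:G1}
\|\CG f\|_\CX^p\lesssim\int_0^T\|f(s)\|_\CB^p\,ds .
\end{equation}
In particular, for $y\in C([0,T]\times\T^2)$ and $k\in\CH$,
\begin{equation}\label{eq:G2}
\|\CG(yk)\|_\CX\lesssim\|y\|_\infty\|k\|_\CH .
\end{equation}
\end{lemma}

\begin{proof}
Let $\CP f(t):=\int_0^tP_{t-s}f(s)\,ds$. By~\eqref{eq:heat} and H\"older's inequality,
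\begin{equation}\label{eq:P}
\|\CP f(t)\|_{\CC^\eta}^p\lesssim\int_0^t\|f(s)\|_\CB^p\,ds .
\end{equation}
Approximating $f$ by smooth functions shows that $\CP f\in\CX$. Define $K:\CX\to\CX$ by $Ky:=\CP(g'(w)\,\sh\,y)$. Since $\|g'(w(s))\,\sh\,y(s)\|_\CH\lesssim\|y(s)\|_\infty$, the bound~\eqref{eq:P} gives
\[
\|Ky(t)\|_{\CC^\eta}^p\le C\int_0^t\|y(s)\|_{\CC^\eta}^p\,ds,
\qquad\text{hence}\qquad \|K^n\|^p\le\frac{(CT)^n}{n!}.
\]
So $\Id-K$ is invertible on $\CX$. The mild form of~\eqref{eq:lin} is $y=Ky+\CP f$, and therefore $\CG=(\Id-K)^{-1}\CP$.
\end{proof}

Let $\phi(h,c)$ be the mild solution of $(\partial_t-\Delta)y=g(y)h-c\,(gg')(y)$ with $y(0)=u_0$. It is unique by~\eqref{eq:P} and Gronwall's lemma. Composition with $g$ or $gg'$ is $C^2$ in the supremum norm, so
\[
(y,h,c)\mapsto y-P_\cdot u_0-\CP\big(g(y)h-c\,(gg')(y)\big)
\]
is a $C^2$ map from $\CX\times\CH\times\R$ to $\CX$. Its $y$-derivative at $(w,\sh,0)$ is $\Id-K$. By the implicit function theorem, $\phi$ is $C^2$ near $(\sh,0)$. Differentiating the equation at that point gives
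\[
\partial_h\phi[k]=v_k,\qquad \partial_h^2\phi[k,\ell]=v_{k,\ell},\qquad \partial_c\phi=-\CG\big((gg')(w)\big),
\]
with $v_k$ and $v_{k,\ell}$ as in~\eqref{eq:v}. Since $w_h=\phi(h,0)$, it follows that
\begin{equation}\label{eq:H4}
D^2\FF|_\sh=\Id+A .
\end{equation}
Since $\hat u^\eps_{\sh;\delta}=\phi(\sh+\eps\xi_\delta,\eps^2c_\delta)$, we also recover the equations of~\cite[Sec.~2.5]{FK} in the form
\begin{equation}\label{eq:taylor}
\hat u^{(1)}_\delta=v_{\xi_\delta},\qquad
\hat u^{(2)}_\delta=v_{\xi_\delta,\xi_\delta}-2c_\delta\,\CG\big((gg')(w)\big)
=\CG\big(g''(w)\,\sh\,v_{\xi_\delta}^2\big)+\tilde u_\delta .
\end{equation}

\subsection{Averaging over Gaussian directions}

\begin{proposition}\label{prop:gauss}
There is $M<\infty$ with the following property. If $n\ge1$, $e_1,\dots,e_n\in\CH$ are orthonormal, and $Z_1,\dots,Z_n$ are independent standard Gaussians, then $\zeta:=\sum_{i\le n}Z_ie_i$ satisfies
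\[
\E\|v_\zeta\|_\CX^2\le M .
\]
\end{proposition}

\begin{proof}
Let $b$ be a bounded deterministic function on $\T^2$, and let $\psi_j$ be the kernel of the Littlewood--Paley block $\Delta_j$. The random variable
\[
\Delta_j(b\zeta)(x)=\sum_{i\le n}Z_i\,\langle b\,\psi_j(x-\cdot),e_i\rangle
\]
is centred Gaussian. By Bessel's inequality, its variance is at most $\|b\|_\infty^2\|\psi_j\|_{L^2}^2\lesssim2^{2j}\|b\|_\infty^2$. Hence
\[
\E\|b\zeta\|_\CB^p=\sum_{j\ge-1}2^{-j(p+1)}\int_{\T^2}\E|\Delta_j(b\zeta)(x)|^p\,dx
\lesssim\|b\|_\infty^p\sum_{j\ge-1}2^{-j}.
\]
Take $b=g(w(s))$ and integrate over $s$. Then~\eqref{eq:G1} gives $\E\|v_\zeta\|_\CX^p\lesssim T\|g\|_\infty^p$, uniformly in $n$ and $(e_i)$. As $p\ge2$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:ideals}
The operator $q:=A-\tilde A$ is trace class and $\tilde A$ is Hilbert--Schmidt. Consequently, $A$ is Hilbert--Schmidt.
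\end{proposition}

\begin{proof}
We have $\tilde A[k,\ell]=S[k,\ell]+S[\ell,k]$ with $S[k,\ell]:=DF[\CG(g'(w)v_k\ell)]$, and
\begin{equation}\label{eq:q}
q[k,\ell]=D^2F[v_k,v_\ell]+DF\big[\CG\big(g''(w)\,\sh\,v_kv_\ell\big)\big].
\end{equation}
By~\eqref{eq:G2},
\[
\|v_k\|_\CX\lesssim\|k\|_\CH,\qquad
|S[k,\ell]|\lesssim\|v_k\|_\CX\|\ell\|_\CH,\qquad
|q[k,\ell]|\lesssim\|v_k\|_\CX\|v_\ell\|_\CX .
\]
Thus $S$ and $q$ are bounded operators, and $\|Sk\|_\CH\lesssim\|v_k\|_\CX$.

Let $(e_i)$ be an orthonormal basis of $\CH$ and $\zeta=\sum_{i\le n}Z_ie_i$. By Proposition~\ref{prop:gauss},
\[
\sum_{i\le n}\|Se_i\|_\CH^2=\E\|S\zeta\|_\CH^2\lesssim\E\|v_\zeta\|_\CX^2\le M
\]
for all $n$. So $S$ is Hilbert--Schmidt, and so is $\tilde A=S+S^*$.

As $q$ is symmetric, $|q|=Oq$ for the symmetric orthogonal operator $O:=\operatorname{sgn}(q)$, where we set $\operatorname{sgn}(0):=1$. Proposition~\ref{prop:gauss} also applies to $O\zeta=\sum_{i\le n}Z_i\,Oe_i$. By the Cauchy--Schwarz inequality,
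\[
\sum_{i\le n}\langle|q|e_i,e_i\rangle=\sum_{i\le n}q[e_i,Oe_i]=\E\,q[\zeta,O\zeta]
\lesssim\E\big[\|v_\zeta\|_\CX\|v_{O\zeta}\|_\CX\big]\le M .
\]
Hence $\Tr|q|<\infty$.
\end{proof}

\section{Chaos expansion of the Hessian}\label{sec:chaos}

\subsection{Quadratic forms in white noise}

The map $I_2$ is linear on symmetric Hilbert--Schmidt operators, and
\[
\E I_2(L)=0,\qquad \E I_2(L)^2=2\|L\|_{\mathrm{HS}}^2,\qquad I_2(k\otimes k)=\xi(k)^2-\|k\|_\CH^2;
\]
see~\cite[Sec.~1.1.2]{Nua}. The next lemma is standard (for (iii), compare~\cite[Thm.~6.2]{Jan}), and we include its proof.

\begin{lemma}\label{lem:quad}
Let $L$ be a symmetric Hilbert--Schmidt operator on $\CH$.
\begin{itemize}
\item[\textup{(i)}] $L[\xi_\delta,\xi_\delta]-\E L[\xi_\delta,\xi_\delta]\to I_2(L)$ in $L^2(\Omega)$ as $\delta\to0$.
\item[\textup{(ii)}] If $L$ is trace class, then $\E L[\xi_\delta,\xi_\delta]\to\Tr L$.
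\item[\textup{(iii)}] If all eigenvalues of $L$ exceed $-1$, then $\E e^{-I_2(L)/2}={\det}_2(\Id+L)^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $L=\sum_i\beta_i\,e_i\otimes e_i$ in an orthonormal eigenbasis. Let $R_\delta$ be the adjoint of $k\mapsto\rho_\delta*k$. These operators are uniformly bounded and tend strongly to $\Id$. We have
\[
L[\xi_\delta,\xi_\delta]=\sum_i\beta_i\,\xi(R_\delta e_i)^2
=I_2\big((R_\delta\otimes R_\delta)L\big)+\sum_i\beta_i\|R_\delta e_i\|_\CH^2 ,
\]
where the series converge in $L^1(\Omega)$ because $\sum_i\|R_\delta e_i\|_\CH^2=\E\|\xi_\delta\|_\CH^2<\infty$. Now (i) holds because $R_\delta\otimes R_\delta\to\Id$ strongly on $\CH\otimes\CH$, and (ii) holds by dominated convergence.

For (iii), let $Y_n:=\sum_{i\le n}\beta_i(\xi(e_i)^2-1)$, which tends to $I_2(L)$ in $L^2(\Omega)$. Whenever $r\beta_i>-1$ for all $i$, independence gives
\[
\E e^{-rY_n/2}=\prod_{i\le n}\big[(1+r\beta_i)e^{-r\beta_i}\big]^{-1/2}\longrightarrow{\det}_2(\Id+rL)^{-1/2}<\infty .
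\]
Since $\beta_i\to0$, some $r>1$ is allowed, so $(e^{-Y_n/2})_n$ is uniformly integrable. Taking $r=1$ proves the claim.
\end{proof}

\subsection{Removing the mollification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims about $A$, $\tilde A$ and $q=A-\tilde A$ are Proposition~\ref{prop:ideals}. By~\eqref{eq:taylor}, \eqref{eq:input} and~\eqref{eq:G2}, $\tilde u_\delta$ converges in probability in $\CX$ to
\begin{equation}\label{eq:utilde}
\tilde u=\hat u^{(2)}-\CG\big(g''(w)\,\sh\,(\hat u^{(1)})^2\big).
\end{equation}

By~\eqref{eq:lambda}, $DF[\tilde u_\delta]$ differs from $\tilde A[\xi_\delta,\xi_\delta]$ by a deterministic constant. With $\lambda_\delta:=\E\,DF[\tilde u_\delta]$, Lemma~\ref{lem:quad}(i) therefore gives
\[
DF[\tilde u_\delta]-\lambda_\delta\to I_2(\tilde A)\qquad\text{in }L^2(\Omega).
\]
So the deterministic numbers $\lambda_\delta$ converge in probability to $DF[\tilde u]-I_2(\tilde A)$, which must then be almost surely constant. In particular $DF[\tilde u]$ is integrable, and taking expectations shows that the constant is $\lambda$. Thus
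\begin{equation}\label{eq:sing}
DF[\tilde u]=I_2(\tilde A)+\lambda,\qquad \lambda_\delta\to\lambda .
\end{equation}

Next, \eqref{eq:taylor} and~\eqref{eq:q} give
\[
D^2F[\hat u^{(1)}_\delta,\hat u^{(1)}_\delta]+DF[\hat u^{(2)}_\delta]=q[\xi_\delta,\xi_\delta]+DF[\tilde u_\delta].
\]
The left-hand side tends to $\hat Q$ in probability, by~\eqref{eq:Q} and~\eqref{eq:input}. The right-hand side tends in probability to $I_2(q)+\Tr q+I_2(\tilde A)+\lambda$, by Lemma~\ref{lem:quad}(i), (ii) and~\eqref{eq:sing}. This proves~\eqref{eq:chaos}.

Finally, by (H4) and~\eqref{eq:H4}, all eigenvalues of $A$ exceed $-1$. Inserting~\eqref{eq:chaos} into $a_0=\E e^{-\hat Q/2}$ and applying Lemma~\ref{lem:quad}(iii) gives~\eqref{eq:a0}.
\end{proof}

\begin{remark}[Approximation of $\lambda$]
The convergence $\lambda_\delta\to\lambda$ in~\eqref{eq:sing} is derived in~\cite[Sec.~3.3]{Klo} by a separate argument, from moment bounds on the model. Written out in any orthonormal basis $(e_i)$ of $\CH$, it reads
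\[
\lambda=\lim_{\delta\to0}\Big(\sum_i\tilde A[\rho_\delta*e_i,\rho_\delta*e_i]-2c_\delta\,DF\big[\CG\big((gg')(w)\big)\big]\Big).
\]
\end{remark}

\appendix

\section{The constant $\lambda$ in terms of modelled distributions}\label{app:rs}

This appendix only serves to match~\eqref{eq:lambda} with the definition in~\cite{Klo}. Let $(\Pi,\Gamma)$ be the renormalised model, with noise symbol $\Xi$ of degree $-1-\kappa$, extended by a symbol $H$ for $\sh$ as in~\cite[Prop.~3.10]{CFG}. By construction of the extension,
\begin{equation}\label{eq:mult}
\Pi_z(\tau H)=(\Pi_z\tau)\,\sh\qquad\text{for }\tau\in\{\mathbf 1,\mathcal I(\Xi),\mathcal I(H),X_1,X_2\}.
\end{equation}
Let $\CR$ be the reconstruction operator, $\mathbf P$ the abstract heat convolution (so that $\CR\mathbf P=\CP\CR$), and $G$ the lift of $g$.

In~\cite{FK}, the functions $w,\hat u^{(1)},\hat u^{(2)}$ are the reconstructions of modelled distributions $W,U^{(1)},U^{(2)}$. These belong to $\mathcal D^{\gamma,\eta}$, with $\gamma>1+\kappa$, and take values in the span of the symbols $\tau$ in~\eqref{eq:mult}. Klose splits $U^{(2)}=U^\Xi+U^H$ in this space according to the two source terms of its equation:
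\begin{align*}
U^\Xi&=\mathbf P\big(G'(W)U^\Xi H+2G'(W)U^{(1)}\Xi\big),\\
U^H&=\mathbf P(YH),\qquad Y:=G'(W)U^H+G''(W)(U^{(1)})^2 .
\end{align*}
His constant is $\E\,DF[\CR U^\Xi]$.

\begin{lemma}
$\CR U^\Xi=\tilde u$ almost surely.
\end{lemma}

\begin{proof}
Let $r:=\CR U^H$. On a function-like sector, reconstruction takes the coefficient of $\mathbf 1$ \cite[Prop.~3.28]{Hai}. So $\CR Y$ is the bounded function $y:=g'(w)r+g''(w)(\hat u^{(1)})^2$. Locally uniformly at positive times, and in the parabolic distance,
\[
y(z')-(\Pi_zY(z))(z')=\langle Y(z')-\Gamma_{z'z}Y(z),\mathbf 1\rangle=O(|z'-z|^\gamma).
\]
For a test function $\varphi_z^\sigma$ centred at $z$ at parabolic scale $\sigma$, \eqref{eq:mult} and the Cauchy--Schwarz inequality then give
\[
\big|\langle y\,\sh-\Pi_z(Y(z)H),\varphi_z^\sigma\rangle\big|
\le C\sigma^\gamma\int|\sh|\,|\varphi_z^\sigma|=O(\sigma^{\gamma-1}).
\]
As $\gamma>1$, uniqueness in the reconstruction theorem~\cite[Thm.~3.10]{Hai} yields $\CR(YH)=y\,\sh$ at positive times. Both sides, set to zero at negative times, have parabolic regularity greater than $-2$, so they also agree across $\{t=0\}$; see~\cite[Prop.~6.9]{Hai}.

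Hence $r=\CP(y\,\sh)\in\CX$. This is the mild form of~\eqref{eq:lin} with $f=g''(w)\,\sh\,(\hat u^{(1)})^2$, so $r=\CG f$ by Lemma~\ref{lem:G}. By~\eqref{eq:utilde}, $\CR U^\Xi=\hat u^{(2)}-r=\tilde u$.
\end{proof}

\section{Background on Besov spaces}\label{app:besov}

Let $\Delta_jf=\psi_j*f$, $j\ge-1$, be the Littlewood--Paley blocks on $\T^2$. The Fourier coefficients of $\psi_j$ are bounded by $1$ and vanish outside a ball of radius $O(2^j)$, so $\|\psi_j\|_{L^2}\lesssim2^j$. As in~\cite{Klo}, $B^\alpha_{p,p}$ is the completion of the smooth functions under the norm
\[
\|f\|_{B^\alpha_{p,p}}:=\big\|\big(2^{j\alpha}\|\Delta_jf\|_{L^p}\big)_{j\ge-1}\big\|_{\ell^p},
\]
and $\CC^\alpha:=B^\alpha_{\infty,\infty}$. One has $B^0_{2,2}=L^2$. We use two standard estimates; see~\cite[Prop.~2.71]{BCD} and~\cite[App.~A]{MW}.
\begin{itemize}
\item \emph{Embedding.} If $1\le p_1\le p_2\le\infty$ and $\beta\le\alpha-2(1/p_1-1/p_2)$, then $B^\alpha_{p_1,p_1}\hookrightarrow B^\beta_{p_2,p_2}$.
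\item \emph{Heat flow.} If $\alpha\ge\beta$, then $\|P_tf\|_{\CC^\alpha}\le C_{\alpha,\beta,T}\,t^{-(\alpha-\beta)/2}\|f\|_{\CC^\beta}$ for $0<t\le T$.
\end{itemize}

\end{document}
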